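# A rigorous T³ bound on entropy and specific heat in the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact low-temperature thermodynamics of the three-dimensional two-component Fermi gas with a zero-range interaction. For every scattering length and every $T\le T_{\rm F}$, we prove that the free energy of a large system lies below its ground-state energy by at least a constant times $NT^4/T_{\rm F}^3$. The entropy is therefore at least of order $N(T/T_{\rm F})^3$. Unless the gas has a residual entropy, its specific heat cannot vanish faster than $T^3$. One constant covers the unitarity limit and the whole BCS side. We make no diagrammatic approximation and assume neither superfluidity nor the existence of phonons. The proof combines a displacement of the gas that moves close pairs rigidly with a many-body Hardy inequality that controls its energy cost.

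## 1 Introduction

The specific heat $C_{\rm V}$ of a resonant Fermi gas can be measured across the superfluid transition [1]. Its low-temperature form distinguishes between theories: mean-field BCS theory gives an activated law, whereas a gas of Goldstone phonons gives $C_{\rm V}\propto T^3$.

Inotani, van Wyk and Ohashi [2] found the $T^3$ law numerically at unitarity, for $T\lesssim0.03T_{\rm F}$, within the Nozières–Schmitt-Rink (NSR) approximation. They left other interaction strengths open. The same law appears in self-consistent $T$-matrix theory [3]. It also follows, with its coefficient, from the phonon effective theory [4]. These derivations either truncate the many-body problem or assume its low-energy excitations.

Rigorous results for the zero-range gas mainly concern stability. Moser and Seiringer treated $N+1$ and $2+2$ fermions [5]. Goto [6] recently proved stability for all particle numbers and the existence of the thermodynamic limit. For the dilute Bose gas, free-energy bounds containing the phonon term are known [7], but their errors exceed that term as $T\to0$ at fixed density. We know of no proof of either half of the $T^3$ law for the zero-range Fermi gas.

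The natural way to create a sound wave variationally is to displace the atoms by a smooth field. Here this costs infinite energy, because shear distorts the $1/r$ singularity of a close pair. The same effect makes the third-moment and shear sum rules diverge [8].

In this paper we remove this obstacle and prove the lower half of the $T^3$ law,

$$
S(T)\ \ge\ \frac{E_0-F(T)}{T}\ \ge\ \frac{\kappa}{\lambda^{15}}\,N\Big(\frac{T}{T_{\rm F}}\Big)^3,\qquad \lambda=\max\Big\{1,\frac1{k_{\rm F}a_s}\Big\}. \tag{1}
$$

Here $\kappa>0$ is an absolute constant. Our displacement is a form of Feynman–Cohen backflow [9], and Richthammer [10] used deformations that keep close particles together in classical gases. Its cost is controlled by a zero-range analogue of the Lieb–Yau nearest-neighbour inequality [11].

The gas occupies a cube of side $\Lambda$ with hard walls, and $k_{\rm F}^3=3\pi^2N/\Lambda^3$. We set $\hbar=k_{\rm B}=2m=k_{\rm F}=1$, so that $T_{\rm F}=1$. The letters $c,C$ denote positive absolute constants that may change from line to line.

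## 2 Formulation

We consider $N=N_\uparrow+N_\downarrow$ fermions of equal mass, with

$$
H=-\sum_i\nabla_i^2,\qquad \Psi\propto\frac1{r_P}-\frac1{a_s}\quad(r_P\to0), \tag{2}
$$

where $r_P$ is the separation of an $\uparrow\downarrow$ pair $P$. We define $H$ by its energy functional.

For a set $\mathcal P$ of disjoint $\uparrow\downarrow$ pairs, put $J=\prod_{P\in\mathcal P}r_P^{-1}$. Let $\mathcal K$ consist of the finite sums of functions $J\Phi$ that are antisymmetric in each species. Each $\Phi$ is smooth and compactly supported in the container, and on its support no two particles coincide except the pairs in $\mathcal P$. For one such term the energy is

$$
Q_a=Q-\frac{\mathcal C}{a_s},\qquad Q=\int J^2|\nabla\Phi|^2,\qquad \mathcal C=8\pi\sum_P\int_{r_P=0}|r_P\Psi|^2 . \tag{3}
$$

The natural boundary condition of $Q_a$ is (2). The form $Q$ is the energy at unitarity, and $\mathcal C$ is proportional to the contact. The estimates of this section up to Lemma 2 hold in any cube and for any particle numbers.

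### Isolated clusters

For a set $I$ of $k\ge2$ particles, let $R_I$ be its centre of mass and $r_I^2=\sum_{i<j\in I}r_{ij}^2$. Each member lies within $r_I/2$ of $R_I$. With $\rho_{Il}=|x_l-R_I|$, define

$$
\sigma_I=\Big[1+\sum_{l\notin I}(10/\rho_{Il})^5\Big]^{-1/5}. \tag{4}
$$

We call $I$ *isolated* if $\rho_{Il}\ge5r_I$ for all $l\notin I$. This holds whenever $r_I\le2\sigma_I$.

Distinct isolated sets $I,I'$ of equal cardinality are disjoint, since a common member would force both $r_{I'}\ge4.5r_I$ and $r_I\ge4.5r_{I'}$. By the triangle inequality, the balls $B(R_I,\sigma_I)$ are then also disjoint.

Let $d_{i,k}$ be the radius of the smallest closed ball about $x_i$ that holds $k$ particles, or $1$ if that radius exceeds $1$. Put $D_k=\sum_id_{i,k}^{-2}$ and $D=D_3$. If $I$ is isolated and $l\notin I$, then $1.1\rho_{Il}\ge d_{l,k+1}$. Writing $\sigma^{-2}=\sigma^3\sigma^{-5}$ and using the disjoint balls, we obtain

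$$
\sum_{I\ {\rm isolated},\,|I|=k}\sigma_I^{-2}\le N+C\sum_l\int_{|y|>0.8d_{l,k+1}}\frac{d^3y}{|y|^5}\le CD_{k+1}. \tag{5}
$$

### A global form of the energy

Fix a smooth nonincreasing function $\chi$ with $\chi(s)=1$ for $s\le1/2$ and $\chi(s)=0$ for $s\ge1$. Put $\chi_P=\chi(r_P/\sigma_P)$ and

$$
A=-\sum_P\frac{\chi_P}{r_P}\nabla r_P,\qquad W=-\nabla\!\cdot\!A-|A|^2=2\sum_P\Big[\frac{\chi'(r_P/\sigma_P)}{\sigma_Pr_P}+\frac{\chi_P(1-\chi_P)}{r_P^2}\Big].
$$

The second expression for $W$ uses $\nabla\sigma_P\cdot\nabla r_P=0$ and the disjointness of isolated pairs. Then

$$
Q(\Psi)=\|Z\|^2+\langle W\rangle,\qquad Z=\nabla\Psi-A\Psi,\qquad |W|\le CD. \tag{6}
$$

Indeed, $A-\nabla\ln J$ is smooth on the support of $\Phi$. Expanding the square, integrating the cross term by parts and using $\nabla^2J=0$ recovers (3). Equation (6) defines $Q$ on all of $\mathcal K$.

We write $\mathcal E=\|Z\|^2+\langle D\rangle$. Integration by parts with $b=\sum_P\chi_P\nabla r_P$ gives, for normalized $\Psi$,

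$$
\mathcal C=-2\,{\rm Re}\!\int\bar\Psi\, b\cdot Z-\langle\nabla\!\cdot\!b+2A\cdot b\rangle\le C\sqrt{N\mathcal E}, \tag{7}
$$

because $|b|^2\le N$ and $|\nabla\cdot b+2A\cdot b|\le C\sum_{P\ \rm isolated}\sigma_P^{-1}$.

For real smooth $g_\alpha$ with $\sum g_\alpha^2=1$, Eq. (6) also gives the localization formula

$$
\sum_\alpha Q(g_\alpha\Psi)=Q(\Psi)+\Big\langle\sum_\alpha|\nabla g_\alpha|^2\Big\rangle. \tag{8}
$$

We need one single-particle estimate. Fix $y$ and a unit ball $B$. Put $r=|x-y|$, $f=\phi/r$ and $e_B(f)=\int_Br^{-2}|\nabla\phi|^2$. Then, uniformly in $y$,

$$
\int_{B\cap\{r<\delta\}}|f|^2\le C\delta\,\big[e_B(f)+\|f\|_B^2\big]. \tag{9}
$$

To see this, apply Poincaré's inequality on the convex sets $B\cap\{r<s\}$, for dyadic $s$ between $2\,{\rm dist}(y,B)$ and $4$. Successive means of $\phi$ differ by at most $C\sqrt{se_B}$. Hence the integral of $|\phi|^2$ over each set is at most $Cs^3(e_B+\|f\|_B^2)$. Summing over shells gives (9).

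### From one pair to many

The next lemma uses Lieb's spin-reflection positivity [12] followed by a continuum limit, which is Goto's route to stability [6]. We include a proof because we need an arbitrary one-body term.

**Lemma 1.** *Let $v$ be a bounded real symmetric one-body operator. Suppose that $\int r_{12}^{-2}|\nabla\phi|^2\ge\langle f,(v_1+v_2)f\rangle$ for every square-integrable two-body function $f=\phi/r_{12}$ that vanishes outside the container. Then $Q(\Psi)\ge\langle\sum_iv_i\rangle$ on $\mathcal K$.*

*Proof.* Consider first a Hubbard model with attraction $g>0$ and real symmetric one-body matrix $\mathsf m$, whose second quantization is $M$. Write a state as a matrix $\Xi$, with $\uparrow$ configurations as rows and $\downarrow$ configurations as columns. The Hamiltonian is

$$
\mathcal H\Xi=M\Xi+\Xi M-g\sum_xn_x\Xi n_x .
$$

We claim that $\mathcal H>0$ for one pair implies $\mathcal H\ge0$ for all particle numbers.

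By singular value decomposition and the Cauchy–Schwarz inequality [12], the energy of $\Xi$ is at least the mean of the energies of $(\Xi\Xi^\dagger)^{1/2}$ and $(\Xi^\dagger\Xi)^{1/2}$. It therefore suffices to treat a balanced ground state $\Xi\ge0$, with eigenvalue $E$.

For one pair, the matrix $w=\int_0^\infty e^{-\tau\mathcal H}\mathbb 1\,d\tau$ is positive definite by the Trotter formula. It obeys $\mathsf mw+w\mathsf m=\mathbb 1+g\,{\rm diag}\,w$. For $\Gamma=w\otimes\dots\otimes w$ we have

$$
M\Gamma+\Gamma M=\sum_{xy}(\mathsf mw+w\mathsf m)_{xy}\,c_x^\dagger\Gamma c_y,\qquad n_x\Gamma n_x\le w_{xx}\,c_x^\dagger\Gamma c_x .
$$

The inequality follows from $c_x\Gamma c_x^\dagger=\Gamma^{1/2}c(q)c^\dagger(q)\Gamma^{1/2}\le w_{xx}\Gamma$, where $q=w^{1/2}\delta_x$. Thus $\mathcal H\Gamma$ is a positive matrix, and $E\,{\rm Tr}(\Xi\Gamma)={\rm Tr}(\Xi\,\mathcal H\Gamma)\ge0$. This proves the claim.

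Now take a cubic lattice of spacing $h$. Its normalized Green function satisfies $G_h\asymp(r+h)^{-1}$ and $G_h=r^{-1}+O(h^2r^{-3})$ [13]. Choose $g$ so that $G_h(x_1-x_2)$ is a zero-energy solution, and let $J_h$ be $J$ with $G_h$ in place of $1/r$.

The lattice energy of $J_h\Phi$ is exactly the sum over bonds $(x,x')$ of $J_h(x)J_h(x')|\nabla_h\Phi|^2$. By dominated convergence it tends to $Q$. The same holds for cross terms, because the ratio of two different $J_h$ converges with its first differences on the common support.

Take $\mathsf m=-\Delta_h-v_h+\epsilon$, where $\epsilon>0$ and $v_h$ is $v$ compressed to step functions. It remains to show that the one-pair operator is positive for small $h$.

If not, there are normalized states $G_h\phi_h$ of nonpositive energy with $h\to0$. The multilinear interpolants of $\phi_h$ have bounded $\int r^{-2}(|\nabla\phi|^2+|\phi|^2)$. A subsequence converges in $L^2$ away from $r=0$, and (9) excludes concentration at $r=0$. By lower semicontinuity, the normalized limit violates the hypothesis by at least $2\epsilon$. Letting $h\to0$ and then $\epsilon\to0$ completes the proof. ∎

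With $v=0$, Lemma 1 gives $Q\ge0$. We need two further consequences.

*Few-body Hardy inequality.* For $x\in\mathbb R^6$ we have $\nabla\cdot(r_{12}^{-2}x)=4r_{12}^{-2}$. Expanding $\int r_{12}^{-2}|\nabla\phi+\omega x\phi/2|^2\ge0$, and translating, shows that $v=\omega-\omega^2|x-z|^2/4$ is admissible.

Apply this to a system $I$ of $k\ge3$ particles. Use (8) with $g_z\propto e^{-k\omega|R_I-z|^2/4}$ and integrate over $z$. With $R^2=r_I^2/k$, this gives

$$
Q+\omega^2R^2/4\ge(k-3/2)\omega\ge3\omega/2 .
$$

Use (8) again with $g_\omega^2\propto u^{1/2}e^{-u/2}$, where $u=\omega R^2$, and with measure $d\omega/\omega$. Under this weight $u$ has moments $\bar u=1$ and $\overline{u^2}=3$. The mean of $3u/2-u^2/4-(1-u)^2/4$ is thus $1/4$, and

$$
Q\ge\tfrac14\langle R^{-2}\rangle\ge\tfrac14\langle r_I^{-2}\rangle. \tag{10}
$$

This is an inequality version of the relation between trap energies and short-distance exponents [14].

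*Local exclusion.* By (9) and Rellich's theorem, the functions with $e_B(f)+\|f\|_B^2\le1$ for some $y$ form a precompact set in $L^2(B)$. For every $K>0$ there is therefore a real finite-rank projection $\Pi$, independent of $y$, with

$$
e_B(f)\ge K\|f\|_B^2-(K+1)\|\Pi f\|^2 .
$$

Rescale this to disjoint balls $B$ of radii $\ell_B$, and apply it to each particle of the pair with the other held fixed. At most $2\,{\rm rank}\,\Pi$ fermions occupy the range of $\Pi$. Lemma 1 then gives

$$
Q\ge\sum_B\ell_B^{-2}\,\langle KN_B-C_K\rangle, \tag{11}
$$

where $N_B$ counts the particles in $B$. A related local exclusion bound was used for a different point-interaction model in [15].

### A many-body Hardy inequality

The inverse square distance to the nearest particle has infinite expectation in a zero-range gas. For the second-nearest particle it is controlled by the energy.

**Lemma 2.** *For normalized $\Psi\in\mathcal K$, $\langle D\rangle\le C\,[Q(\Psi)+N]$.*

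*Proof.* We use (8) with partitions $g_{\mathcal F}=\prod_{\alpha\in\mathcal F}\sin\theta_\alpha\prod_{\alpha\notin\mathcal F}\cos\theta_\alpha$. Their localization error is $\sum_\alpha|\nabla\theta_\alpha|^2$.

*Step 1: large clusters.* Consider the balls $B$ with radii $\ell_B=1,\frac12,\frac14,\dots$ and centres $z_B\in(\ell_B/4)\mathbb Z^3$. For an integer $k\ge3$ put

$$
n_B=\sum_i\chi(|x_i-z_B|/\ell_B),\qquad \theta_B=\tfrac\pi2\chi(k-n_B),\qquad U=\sum_{B:\,N_B\ge k}\ell_B^{-2}.
$$

Only finitely many balls contribute on the support of $\Psi$. Since $\chi'^2\le C\chi$, and $\theta_B\neq0$ requires $N_B\ge k$, the error is at most $C_1kU$.

On the support of $g_{\mathcal F}$, every ball in $\mathcal F$ holds at least $k$ particles. Conversely, a ball with $N_B\ge k$ and $\ell_B\le1/4$ lies in the inner half of a ball of radius $4\ell_B$, which must belong to $\mathcal F$. Hence $U\le C\sum_{\mathcal F}\ell_B^{-2}+CN$.

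Select a disjoint subfamily $\mathcal F'$ greedily, in order of increasing radius. Each discarded ball meets a selected ball that is no larger. A selected ball meets only boundedly many balls of each equal or larger radius. Summing the geometric series gives $U\le C_2\sum_{\mathcal F'}\ell_B^{-2}+CN$.

Applying (11) to each $g_{\mathcal F}\Psi$, with $Kk\ge C_K$, yields

$$
Q+C_1k\langle U\rangle\ge\frac{Kk-C_K}{C_2}\,\big(\langle U\rangle-CN\big).
$$

The constants $C_1,C_2$ do not depend on $K$ or $k$. Choose $K=2C_2(C_1+1)$ and then fix $k=k_0\ge2C_K/K$. This gives $\langle U\rangle\le C(Q+N)$.

Each particle with $d_{i,k_0}<1/4$ lies in a ball with $N_B\ge k_0$ and $2d_{i,k_0}\le\ell_B<4d_{i,k_0}$. At most $Ck_0$ particles are assigned to one ball in this way, since any sub-ball of radius $\ell_B/8$ holds fewer than $k_0$ of them. Therefore $\langle D_{k_0}\rangle\le C(Q+N)$.

*Step 2: descent from $k+1$ to $k$.* Let $3\le k<k_0$, and take $\theta_I=\frac\pi2\chi(r_I/\sigma_I)$ for all sets with $|I|=k$. By (5), the error is at most $CD_{k+1}$.

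On the support of $g_{\mathcal F}$, the sets in $\mathcal F$ are disjoint and separated from all other particles. Thus $Q$ splits into the forms of these clusters and the form of the remainder, and antisymmetry holds within each part. We use (10) for the clusters and $Q\ge0$ for the remainder. Since $\mathcal F$ contains every set with $r_I\le\sigma_I/2$,

$$
\Big\langle\sum_{r_I\le\sigma_I/2}r_I^{-2}\Big\rangle\le4Q+C\langle D_{k+1}\rangle .
$$

By (5), the same bound holds for the sum over all isolated $I$.

For each particle there are two cases. If $d_{i,k}\ge d_{i,k+1}/(10k)$, its contribution to $D_k$ is controlled by $D_{k+1}$. Otherwise its $k$ nearest particles, itself included, form an isolated set with $r_I\le1.5k\,d_{i,k}$. Hence $\langle D_k\rangle\le C(Q+\langle D_{k+1}\rangle)$. Iterating down to $k=3$ proves the lemma. ∎

### The Hamiltonian

Lemma 2 and (6) give $\mathcal E\le C(Q+N)$. For $a_s^{-1}\le0$ we have $Q\le Q_a$. For $a_s>0$, Eq. (7) gives $Q\le2Q_a+CN\lambda^2$. So $Q_a$ is bounded below and its form norm is equivalent to $\mathcal E^{1/2}$. It is therefore closable, and its closure defines $H$.

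The partition function of $H$ is finite. Cutting $f$ off at $r=\delta$ and using (9) bounds its weight at momenta above $p$ by $C(\delta+\delta^{-2}p^{-2})(e_{\mathbb R^3}+\|f\|^2)$. With $\delta=p^{-2/3}$, this shows that bounded truncations of $v=c|p|^{1/2}-1$ are admissible in Lemma 1. Thus $H$ dominates an ideal gas with dispersion $c|p|^{1/2}$, up to a constant per particle.

Placing the particles in separate cells shows that $E_0\le CN$. Consequently every normalized $\Psi\in\mathcal K$ with $Q_a(\Psi)\le E_0+N$ satisfies

$$
\mathcal E(\Psi)\le C\lambda^2N. \tag{12}
$$

## 3 Result

Let $F=-T\ln{\rm Tr}\,e^{-H/T}$, $S=-\partial F/\partial T$ and $C_{\rm V}=T\,\partial S/\partial T$.

**Theorem.** *There are absolute constants $\kappa,K_*>0$ such that (1) holds for all real $a_s^{-1}$, all $N_\uparrow,N_\downarrow$ and all $0<T\le T_{\rm F}$, provided that $k_{\rm F}\Lambda\ge K_*\lambda^7T_{\rm F}/T$.*

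The size condition is automatic in the thermodynamic limit. To prove the theorem we randomize the density and the phase of a low-energy state on a length scale $L\sim1/T$. We begin with the displacement.

### Displacing the gas

Let $u$ be a smooth vector field that vanishes outside the container and within distance $2$ of its walls. Suppose that its first and second derivatives are bounded by $\varepsilon$. Define

$$
X_i(x)=u(x_i)+\sum_{P\ni i}\chi_P\,\big[u(R_P)-u(x_i)\big],\qquad \mathcal T_t(x)=x+tX(x). \tag{13}
$$

A pair with $r_P\le\sigma_P/2$ is translated without distortion. The displaced state is defined by

$$
\Psi_t(\mathcal T_tx)=e^{-j_t(x)}\Psi(x),\qquad j_t=\tfrac12\ln\det(1+tX'),
$$

where $X'$ is the $3N\times3N$ Jacobian matrix.

**Lemma 3.** *If $\varepsilon$ is below an absolute constant, then $\Psi_{\pm1}$ are normalized elements of $\mathcal K$, and*

$$
\tfrac12\big[Q_a(\Psi_1)+Q_a(\Psi_{-1})\big]\le Q_a(\Psi)+C\varepsilon^2\mathcal E(\Psi). \tag{14}
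$$

*Proof. Step 1: the map.* For an isolated pair $P$, put $\mu_{Pl}=1$ if $l\in P$, and $\mu_{Pl}=(\sigma_P/\rho_{Pl})^6$ otherwise. Equation (4) gives $\sum_l\mu_{Pl}\le3$.

For fixed $l$, order the isolated pairs not containing $l$ by increasing $\rho_{Pl}$. The $\nu$-th pair has at least $\nu$ outside particles within $3\rho_{Pl}$ of its centre. Hence $\mu_{Pl}\le\nu^{-6/5}$ and $\sum_P\mu_{Pl}\le C$.

Differentiating (4) gives

$$
|\nabla_l\sigma_P|\le C\mu_{Pl},\qquad \sum_n|\nabla_n\nabla_l\sigma_P|\le C\mu_{Pl}/\sigma_P .
$$

For $i\in P$, the backflow $\beta_i=X_i-u(x_i)$ therefore obeys

$$
|\beta_i|\le\tfrac12\varepsilon r_P,\qquad|\nabla_l\beta_i|\le C\varepsilon\mu_{Pl},\qquad\sum_n|\nabla_n\nabla_l\beta_i|\le C\varepsilon\mu_{Pl}/\sigma_P. \tag{15}
$$

The row and column sums of $\mu$ now give $\|X'\|\le C\varepsilon$, uniformly in $N$. The first bound in (15) gives $|X_i-X_l|\le2\varepsilon r_{il}$ for all $i,l$.

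For $|t|\le1$, the map $\mathcal T_t$ is thus a bi-Lipschitz bijection. It preserves the container and all coincidences, commutes with permutations of like spins, and is smooth away from triple coincidences. It also preserves $r_P$ near $r_P=0$. It follows that $\Psi_t\in\mathcal K$. The quantity $\mathcal C=2\lim_{\delta\to0}\delta^{-1}\sum_P{\rm Prob}(r_P<\delta)$ is unchanged, so we need only estimate $Q$.

*Step 2: the Jacobian.* We have $\nabla_lj_t=\frac t2{\rm Tr}[(1+tX')^{-1}\nabla_lX']$. By (15), the trace norm of $\nabla_lX'$ is at most $C\varepsilon(1+\sum_P\mu_{Pl}/\sigma_P)$. Schur's test for $\mu$, together with (5), gives

$$
|\nabla j_t|+|\partial_t\nabla j_t|\le C\varepsilon\sqrt D,\qquad|\partial_t^2\nabla j_t|\le C\varepsilon^2\sqrt D. \tag{16}
$$

*Step 3: cancellation of the singularity.* Fix $x$. Call a pair *tight* if $r_P<\sigma_P/4$, and *loose* if $\sigma_P/4\le r_P<2\sigma_P$.

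For a pair that is isolated at some time $t$, the first and second $t$-derivatives of $r_P$, $\rho_{Pl}$ and $\sigma_P$ have relative sizes $O(\varepsilon)$ and $O(\varepsilon^2)$. So only tight and loose pairs contribute to $A(\mathcal T_tx)=A^{\rm ti}+A^{\rm lo}(t)$. Only loose pairs contribute to $W(\mathcal T_tx)$. By (5), for $p=0,1,2$,

$$
|\partial_t^pA^{\rm lo}|\le C\varepsilon^p\sqrt D,\qquad|\partial_t^2W(\mathcal T_tx)|\le C\varepsilon^2D. \tag{17}
$$

For a tight pair, $\mathcal T_t$ leaves the relative vector unchanged in a neighbourhood of $x$. The singular part $A^{\rm ti}$ is therefore independent of $t$ and is fixed by $(1+tX')^{\mathsf T}$. Changing variables in (6) gives

$$
Q(\Psi_t)=\int|Z_t|^2+W(\mathcal T_tx)|\Psi|^2,
$$

$$
Z_t=(1+tX')^{-\mathsf T}\big[Z+A^{\rm lo}(0)\Psi-\Psi\nabla j_t\big]-A^{\rm lo}(t)\Psi ,
$$

in which $A^{\rm ti}$ has cancelled. Equations (16) and (17) imply $|\partial_t^pZ_t|\le C\varepsilon^p(|Z|+\sqrt D\,|\Psi|)$. Hence $|\partial_t^2Q(\Psi_t)|\le C\varepsilon^2\mathcal E$, which proves (14). ∎

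### Proof of the theorem

Take a normalized $\Psi\in\mathcal K$ with $Q_a(\Psi)\le E_0+N$, so that (12) holds. Let $L$ exceed a large absolute constant, and set $\eta=\lambda^{-1/2}L^{-2}$.

*Step 1: the trial state.* Fix a smooth real $\varphi$ supported in $[\frac14,\frac34]^3$ with $\int|\nabla\varphi|^2=1$. Lay down a grid of boxes $B=z_B+[0,L]^3$ and keep those inside the container. Define

$$
\varphi_B(y)=\varphi\Big(\frac{y-z_B}L\Big),\qquad Y_B=\sum_i\varphi_B(x_i),\qquad u_B=\eta L^2\nabla\varphi_B .
$$

First displace $\Psi$ with $u=\sum_Bs_Bu_B$, where the $s_B=\pm1$ are independent fair signs. Call the resulting mixture $\hat\rho_1$.

Then multiply by $\exp(i\sum_B\gamma_BY_B)$. The $\gamma_B$ are independent centred Gaussians with standard deviation $\gamma=12\pi^2/(\eta L^3)$. Call the final mixture $\hat\rho$.

*Step 2: its energy.* The field $X$ is linear in $u$, and $u$ has the same law as $-u$. So Lemma 3 applies with $\varepsilon=C\eta$. By (6), the phases add on average $\gamma^2\sum_B\langle|\nabla Y_B|^2\rangle\le C\gamma^2N/L^2$. Thus

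$$
{\rm Tr}\,\hat\rho H-Q_a(\Psi)\le CN\Big(\lambda^2\eta^2+\frac1{\eta^2L^8}\Big)\le\frac{C_3\lambda N}{L^4}. \tag{18}
$$

*Step 3: many boxes respond.* No point lies in three of the open balls $B(x_i,d_{i,3}/2)$. Consider a region $\Omega$ whose unit neighbourhood has volume $V_\Omega$. Then $\sum_{x_i\in\Omega}d_{i,3}^3\le CV_\Omega$, and Hölder's inequality gives

$$
N_\Omega^{5/3}\le CV_\Omega^{2/3}\sum_{x_i\in\Omega}d_{i,3}^{-2}. \tag{19}
$$

By (12) and (19), the mean number of particles within $L$ of the walls is at most $N/2$ once $\Lambda\ge C\lambda^3L$. Averaging over the position of the grid, we can therefore choose it so that

$$
\sum_B\Big\langle\sum_iL^2|\nabla\varphi_B(x_i)|^2\Big\rangle\ge N/2 .
$$

Let $X^B$ be the field (13) for $u_B$. It moves only particles in $B$ and keeps them in $B$. For a given initial configuration $x$, the displaced value of $Y_B$ thus depends only on $s_B$. Its two values differ by

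$$
\delta_B=Y_B(x+X^B)-Y_B(x-X^B)=2\eta\sum_iL^2|\nabla\varphi_B(x_i)|^2+O(\eta N_B/L).
$$

Here we used $|\beta_i|\le C\eta$ and $\eta\le1/L$. For large $L$ it follows that $\sum_B\langle\delta_B\rangle\ge\eta N/2$ and $|\delta_B|\le C\eta N_B$.

Call $B$ *good* if $\delta_B\ge1/\gamma$, and let $\mathcal N(x)$ count the good boxes. There are at most $3\pi^2N/L^3$ boxes, so the others contribute at most $\eta N/4$ to $\sum_B\delta_B$. Hölder's inequality, (19) and (12) now give

$$
\frac{\eta N}4\le C\eta\Big\langle\sum_BN_B^{5/3}\Big\rangle^{3/5}\langle\mathcal N\rangle^{2/5}\le C\eta\,(L^2\lambda^2N)^{3/5}\langle\mathcal N\rangle^{2/5}.
$$

Therefore $\langle\mathcal N\rangle\ge cN/(\lambda L)^3$.

*Step 4: its entropy.* Averaging over the phases is equivalent to an unread Gaussian measurement:

$$
\hat\rho=\int dy\,M_y\hat\rho_1M_y,\qquad M_y=\prod_B(2\gamma^2/\pi)^{1/4}e^{-\gamma^2(y_B-Y_B)^2}.
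$$

Holevo's bound [16] states that the entropy of a mixture is at least the mutual information between its label and the outcome of any measurement. Measuring the commuting variables $Y_B$ gives $S(\hat\rho)\ge{\rm MI}(y;Y)$.

The joint law is as follows. Draw $x$ from $|\Psi|^2$, draw the signs, and set $y_B=Y_B(x+s_BX^B)+\xi_B$. The $\xi_B$ are independent Gaussians with standard deviation $1/(2\gamma)$. Given $x$, the boxes are independent. With $\mathsf h$ denoting differential entropy,

$$
{\rm MI}(y;Y)=\mathsf h(y)-\mathsf h(\xi)\ge\mathsf h(y|x)-\mathsf h(\xi)=\sum_B{\rm MI}(y_B;s_B|x).
$$

In a good box the two signals are at least two standard deviations apart. A threshold test then recovers $s_B$ with error probability below $0.16$. By Fano's inequality the box contributes more than $1/4$. Hence

$$
S(\hat\rho)\ge\tfrac14\langle\mathcal N\rangle\ge\frac{c_3N}{\lambda^3L^3}. \tag{20}
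$$

*Step 5: the choice of $L$.* The Gibbs variational principle, with (18) and (20), gives

$$
F(T)\le Q_a(\Psi)+\frac{C_3\lambda N}{L^4}-\frac{c_3TN}{\lambda^3L^3}.
$$

Take $L=K_0\lambda^4/T$, with $K_0\ge2C_3/c_3$ a large absolute constant. Since $T\le1$, $L$ is as large as required above. The condition $\Lambda\ge C\lambda^3L$ becomes the size condition of the theorem. Letting $Q_a(\Psi)\to E_0$, we find

$$
F(T)\le E_0-\frac{c_3}{2K_0^3}\,\lambda^{-15}NT^4 .
$$

Finally, $TS=\langle H\rangle_T-F\ge E_0-F$. This proves (1). ∎

### Specific heat

In terms of $C_{\rm V}$, the theorem gives

$$
S(0)+\int_0^T\frac{C_{\rm V}(T')}{T'}\,dT'\ \ge\ \frac{\kappa}{\lambda^{15}}\,N\Big(\frac T{T_{\rm F}}\Big)^3. \tag{21}
$$

Suppose that, in the thermodynamic limit, the entropy per particle vanishes as $T\to0$. Then any bound $C_{\rm V}\le\alpha N(T/T_{\rm F})^3$ near $T=0$ requires $\alpha\ge3\kappa\lambda^{-15}$. In particular, the activated law $e^{-\Delta/T}$ and every power higher than $T^3$ are excluded at every coupling. The third law enters only in this last deduction, and (1) and (21) hold without it.

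## 4 Conclusion

We have proved that the exact zero-range Fermi gas has entropy at least of order $N(T/T_{\rm F})^3$. The power found in [2] at unitarity within NSR theory is thus a lower bound for the full many-body problem. It holds at every scattering length, at every spin polarization, and at all temperatures up to $T_{\rm F}$.

The result is one-sided. Its exponent is the one predicted by phonon theory for the balanced superfluid, but we have not evaluated $\kappa$, and the method does not reach the phonon coefficient. The factor $\lambda^{-15}$ on the BEC side comes from our estimates and is not expected to be physical. A matching upper bound would have to exclude other low-lying excitations, such as those of a polarized Fermi liquid, and remains open.
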